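# Selecting the Block Size by Minimum Volatility over Consecutive or Geometric Grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum volatility method chooses the block size at which an estimate changes least when the block size is perturbed. It is widely used, but it has not been known what it selects. We answer this question for long-run variance estimation from a Gaussian time series of length $n$. Suppose the candidates are the consecutive integers up to $B$, where $B=o(n)$ is of larger order than the optimal block size. Then the selected block size, divided by $B$, converges in distribution. The limit is expressed through Brownian local time and does not involve the serial dependence of the data. The estimation error is of exact order $\sqrt{B/n}$, and the estimator is inconsistent when $B$ is a small fixed fraction of $n$. The sequential criterion used in change point analysis also selects a block size of order $B$. With geometrically spaced candidates, the method attains the optimal rate without knowledge of how fast the autocovariances decay.

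## 1 Introduction

Subsampling, block bootstraps and kernel estimators of the long-run variance all require a block size or bandwidth. A popular way to choose it is the minimum volatility (MV) method of Politis, Romano and Wolf (1999, Chapter 9). One computes the quantity of interest for every candidate block size and selects the candidate at which the standard deviation of a few neighboring values is smallest. The method needs no pilot estimate and no formula for the optimal block size. It has been applied to subsampling intervals (Romano and Wolf, 2001). Its version based on variance estimates has become a standard device for nonstationary time series (Zhou and Wu, 2010; Zhou, 2013; Wu and Zhou, 2018).

The rationale for the method is informal. Blocks that are too short cause bias and blocks that are too long cause noise, so the estimates are expected to be most stable somewhere in between. Whether the most stable point actually lies near a good block size has, to our knowledge, remained open since the method was proposed.

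Existing theory does not address this point. Politis, Romano and Wolf (2001) prove that subsampling remains valid for any data-dependent block size confined to a suitable deterministic range. Their result applies to every selection rule, so it cannot tell a good rule from a bad one. Much more is known about competing rules. Nordman and Lahiri (2014) show that the selectors of Hall, Horowitz and Jing (1995), Lahiri, Furukawa and Lee (2007) and Politis and White (2004) estimate the optimal block size with relative errors $O_p(n^{-1/6})$, $O_p(n^{-2/7})$ and $O_p(n^{-1/3})$, respectively.

In this article, we derive the asymptotic distribution of the MV selector for the Bartlett and subsampling estimators of the long-run variance. The result contradicts the informal rationale. When the candidates are consecutive integers and the largest one, $B$, exceeds the optimal order, the method returns a random fraction of $B$. The limiting law of this fraction is the same for white noise as for a strongly autocorrelated series. We also find the exact order of the resulting estimation error, and we show that a sequential criterion of the type used by Zhou (2013) likewise selects the order $B$.

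The explanation is that the noise in an estimate and the noise in its increment move in opposite directions. At block size $b$, the estimate has standard deviation of order $\sqrt{b/n}$. Its change from $b$ to $b+1$ has standard deviation of order $1/\sqrt{nb}$. Hence the estimates look more stable as they become less accurate.

This suggests spacing the candidates geometrically, and we prove that doing so gives the optimal rate. Geometric grids are not new. Götze and Račkauskas (2001) and Bickel and Sakov (2008) analyze them for the $m$ out of $n$ bootstrap with independent data, and Jach, McElroy and Politis (2012) use them for subsampling. Our argument for this part follows the scheme of Bauer and Reiß (2008) for the quasi-optimality rule in inverse problems, who also observe that the spacing matters.

Our results concern criteria built from variance estimates, including the endpoints of normal confidence intervals. They do not cover the version of the method based on subsampling quantiles.

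Section 2 studies consecutive candidates, Section 3 the sequential criterion, and Section 4 geometric candidates. Section 5 offers closing remarks. Appendix A contains the proofs.

## 2 The Case of Consecutive Candidates

### 2.1 Model and assumptions

We observe $X_1,\dots,X_n$ from a stationary process with unknown mean and autocovariances $\gamma_j$. Let $f(\omega)=\sum_{j\in\mathbb Z}\gamma_je^{\mathrm ij\omega}$. The parameter of interest is the long-run variance $\sigma^2=f(0)$.

**Assumption 1.**

(i) The process is Gaussian, and $\min_\omega f(\omega)>0$.

(ii) For some $\alpha\in(0,1]$, $\gamma_j=O(j^{-1-\alpha})$. If $\alpha=1$, then also $\sum_{j\ge1}j|\gamma_j|<\infty$.

Every stationary and invertible Gaussian ARMA process satisfies Assumption 1 with $\alpha=1$.

Let $\tilde X_t=X_t-\bar X$ and $\hat\gamma_j=n^{-1}\sum_{t=1}^{n-j}\tilde X_t\tilde X_{t+j}$. Throughout, $v_b$ denotes either the Bartlett estimator (Newey and West, 1987) or the subsampling variance estimator:

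$$
v_b=\hat\gamma_0+2\sum_{j=1}^{b}\Big(1-\frac jb\Big)\hat\gamma_j
\qquad\text{or}\qquad
v_b=\frac{1}{b(n-b+1)}\sum_{i=1}^{n-b+1}\Big(\sum_{t=i}^{i+b-1}\tilde X_t\Big)^2 .
$$

Their population counterpart is $\sigma_b^2=\gamma_0+2\sum_{j=1}^b(1-j/b)\gamma_j$. Assumption 1 gives

$$
\sum_{j=1}^bj\gamma_j=O(b^{1-\alpha}),\qquad \sigma_b^2-\sigma^2=O(b^{-\alpha}),\qquad \sigma_{b+1}^2-\sigma_b^2=O(b^{-1-\alpha}). \tag{1}
$$

The variance of $v_b$ is of order $b/n$. It balances the bound on the squared bias at

$$
b^*=n^{1/(2\alpha+1)},
$$

which is the familiar $n^{1/3}$ when $\alpha=1$.

### 2.2 The MV selector and its asymptotic distribution

Fix an integer $k\ge1$; the usual choices are 2 and 3. Let $B=B_n$ be the largest candidate. The volatility index and the MV selector are

$$
\mathrm{VI}_b=\mathrm{sd}(v_{b-k},\dots,v_{b+k}),\qquad \hat b=\arg\min_{k<b\le B}\mathrm{VI}_b ,
$$

where $\mathrm{sd}$ is the sample standard deviation. Ties are resolved in favor of the smallest candidate.

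Let $L_t$ be the local time at zero of a standard Brownian motion, normalized as an occupation density, and define

$$
I_k(t)=\int_0^t s^{(2k-1)/3}\,dL_s .
$$

Almost surely, $I_k$ is continuous and $I_k(t)>0$ for all $t>0$.

**Theorem 1.** *Suppose Assumption 1 holds, $B/b^*\to\infty$ and $B/n\to0$. Then, for every $u\in[0,1]$,*

$$
P(\hat b\le uB)\to F_k(u):=E\left[\frac{I_k(u^3)}{I_k(1)}\right].
$$

The limit $F_k$ is a continuous distribution function with $F_k(0)=0$. Thus $\hat b$ is of exact order $B$, and the probability of selecting a block size of order $b^*$ tends to zero. Moreover, $F_k$ depends on $k$ alone. The limiting distribution therefore carries no information about the dependence to which the method is supposed to adapt.

The local time appears for the following reason. For $b\approx uB$, the rescaled increment $v_{b+1}-v_b$ behaves like $W(u^3)/u^2$, where $W$ is a Brownian motion. The index is smallest where this increment is close to zero, that is, near turning points of $b\mapsto v_b$ produced by noise. There are many such points, and the local time counts them.

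**Remark 1.** As $k\to\infty$, the probability measure $dI_k/I_k(1)$ concentrates at the last zero of $W$ before time 1. By the arcsine law, $F_k(u)\to(2/\pi)\arcsin(u^{3/2})$. This law has median $2^{-1/3}\approx0.79$.

**Remark 2.** Discarding the candidates below some $b_{\min}=o(B)$ does not change Theorem 1, because $P(\hat b<b_{\min})\to0$. If $b_{\min}$ is proportional to $B$, the selector is of order $B$ by construction.

**Remark 3.** One may instead minimize the volatility of the endpoints of the interval $\bar X\pm z\sqrt{v_b/n}$. This amounts to replacing $v_b$ by $\sqrt{v_b}$ in $\mathrm{VI}_b$. Theorem 1 continues to hold, as shown at the end of its proof.

### 2.3 Accuracy of the resulting estimator

Because $\hat b$ depends on the data, $v_{\hat b}$ could in principle be accurate even though $\hat b$ is too large. The next theorem rules this out. It also allows $B$ to be proportional to $n$. We write $Y_n\asymp_p y_n$ if both $Y_n/y_n$ and $y_n/Y_n$ are $O_p(1)$.

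**Theorem 2.** *Suppose Assumption 1 holds. There is a constant $\bar c>0$, depending only on the process and $k$, such that if $B/b^*\to\infty$ and $B\le\bar cn$, then*

$$
\hat b\asymp_pB\qquad\text{and}\qquad |v_{\hat b}-\sigma^2|\asymp_p\sqrt{B/n}.
$$

*In particular, $v_{\hat b}$ is inconsistent if $B=\lfloor cn\rfloor$ with $0<c\le\bar c$.*

For example, with an ARMA process and $B=\lfloor\sqrt n\rfloor$, the error is of order $n^{-1/4}$. The candidate set nevertheless contains block sizes with error $O_p(n^{-1/3})$. Enlarging the set makes the estimator worse.

## 3 The Case of a Sequential Criterion

In change point analysis, the bootstrap must reproduce the variance of every partial sum. Zhou (2013) therefore applies the MV method to the sequential estimates

$$
v_b(r)=\frac{1}{b(n-b+1)}\sum_{i=1}^{r}\Big(\sum_{t=i}^{i+b-1}\tilde X_t\Big)^2 .
$$

With consecutive candidates, the index and selector are

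$$
\mathrm{VI}^{s}_b=\max_{1\le r\le n-B-k+1}\mathrm{sd}\big(v_{b-k}(r),\dots,v_{b+k}(r)\big),\qquad \hat b^{s}=\arg\min_{k<b\le B}\mathrm{VI}^{s}_b .
$$

A turning point at a single value of $r$ no longer makes the index small, so the mechanism behind Theorem 1 is absent. The order of the selected block size is nevertheless the same.

**Theorem 3.** *Suppose Assumption 1 holds and $b^*\le B\le n/4$. Then $\hat b^{s}\asymp_pB$.*

## 4 The Case of Geometric Candidates

Fix $q>1$ and put $b_l=\lfloor q^l\rfloor$. Among the indices $l$ with $\log n\le b_{l-k}$ and $b_{l+k}\le B$, let $\hat l$ minimize

$$
\mathrm{VI}^{g}_l=\mathrm{sd}(v_{b_{l-k}},\dots,v_{b_{l+k}}),
$$

and set $\hat b^{g}=b_{\hat l}$. We now assume that the bias has the exact order permitted by (1).

**Assumption 2.** $b^\alpha(\sigma^2-\sigma_b^2)\to\beta\ne0$ as $b\to\infty$.

For $\alpha=1$, this is the usual condition $\sum_{j\ge1}j\gamma_j\ne0$, which Nordman and Lahiri (2014) also impose. For $\alpha<1$, it holds if $j^{1+\alpha}\gamma_j$ has a nonzero limit. Under Assumption 2, $b^*$ is the optimal order of the block size, and the corresponding error is of order $n^{-\alpha/(2\alpha+1)}$.

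**Theorem 4.** *Suppose Assumptions 1 and 2 hold, $B/b^*\to\infty$ and $B\le\bar cn$. Then*

$$
\hat b^{g}\asymp_pb^*\qquad\text{and}\qquad v_{\hat b^{g}}-\sigma^2=O_p\big(n^{-\alpha/(2\alpha+1)}\big).
$$

The rule uses neither $\alpha$ nor $\beta$, and its rate does not depend on $B$. Table 1 compares the two grids.

**Table 1.** Orders in probability under the conditions of Theorem 4

| Candidates | Selected block size | Estimation error |
|---|---|---|
| Consecutive | $B$ | $\sqrt{B/n}$ |
| Geometric | $n^{1/(2\alpha+1)}$ | $n^{-\alpha/(2\alpha+1)}$ |

## 5 Conclusion

We determined what the MV method selects in long-run variance estimation. Over consecutive candidates, it can attain the optimal order only if the user has already chosen the largest candidate to be of that order. When the largest candidate is of higher order, the method returns a random fraction of it, and accuracy deteriorates accordingly. Spacing the candidates geometrically removes this defect and requires less computation.

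The negative results show that the method fails even for stationary Gaussian data. We have not proved the limit law or Theorem 4 for non-Gaussian processes. The criterion based on subsampling quantiles also remains to be analyzed.

## Appendix A: Proofs of the Main Results

Assumption 1 is maintained throughout, and $n$ is large. All statistics are location invariant, so we take $EX_t=0$. The positive constants $c$ and $C$ depend only on the process and $k$, unless further dependence is indicated. We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms.

Let $X=(X_1,\dots,X_n)'$ have covariance matrix $\Gamma$. Its eigenvalues lie in $[\min f,\max f]$. Hence, for symmetric $H$,

$$
\mathrm{Var}(X'HX)=2\|\Gamma^{1/2}H\Gamma^{1/2}\|_F^2\asymp\|H\|_F^2. \tag{A.1}
$$

Let $\Pi$ be the projection with $\tilde X=\Pi X$. In the identity $H-\Pi H\Pi=(I-\Pi)H+\Pi H(I-\Pi)$, each term on the right has rank at most one and norm at most $\|H\|$. Therefore

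$$
\|H-\Pi H\Pi\|_F\le2\|H\|,\qquad |\mathrm{tr}\{(H-\Pi H\Pi)\Gamma\}|\le C\|H\|. \tag{A.2}
$$

The first lemma rests on a standard Fourier argument. See Herry, Malicet and Poly (2023) for related regularity results.

**Lemma A.1.** *Let $H_1,\dots,H_d$ be linearly independent symmetric matrices. Put $H(t)=\sum_lt_lH_l$, $Q=(X'H_lX)_{l\le d}$ and $\Sigma=\mathrm{Var}(Q)$. Suppose $\|H(t)\|\le\varepsilon\|H(t)\|_F$ for all $t\in\mathbb R^d$. There is $\varepsilon_d>0$ such that, if $\varepsilon\le\varepsilon_d$, then $\Sigma^{-1/2}(Q-EQ)$ has a continuous density bounded by $C_d$. Along any sequence with $d$ fixed and $\varepsilon\to0$, this density converges uniformly to the standard normal density.*

**Proof.** Let $\lambda_j$ be the eigenvalues of $\Gamma^{1/2}H(\Sigma^{-1/2}t)\Gamma^{1/2}$, and put $m=(\min f)^2/(2\varepsilon\max f)^2$. Then $2\sum_j\lambda_j^2=|t|^2$ and $\max_j\lambda_j^2\le|t|^2/(8m)$. The characteristic function of the standardized vector is

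$$
\phi(t)=\prod_je^{-\mathrm i\lambda_j}(1-2\mathrm i\lambda_j)^{-1/2}.
$$

By concavity of $x\mapsto\log(1+4x)$,

$$
|\phi(t)|=\prod_j(1+4\lambda_j^2)^{-1/4}\le\Big(1+\frac{|t|^2}{2m}\Big)^{-m}\le\Big(1+\frac{|t|^2}{2d}\Big)^{-d}\qquad\text{if }m\ge d.
$$

The last function is integrable on $\mathbb R^d$. Moreover, $|\log\phi(t)+|t|^2/2|\le C\sum_j|\lambda_j|^3\le C\varepsilon|t|^3$. Fourier inversion and dominated convergence give both claims. ∎

To treat the two estimators together, define $g_0=v_1$ and

$$
g_j=\tfrac12\{(j+1)v_{j+1}-2jv_j+(j-1)v_{j-1}\}\quad(j\ge1),\qquad S_b=\sum_{j=1}^bjg_j,
$$

with $v_0=0$. Summing twice gives

$$
v_b=g_0+2\sum_{j=1}^b\Big(1-\frac jb\Big)g_j,\qquad v_{b+1}-v_b=\frac{2S_b}{b(b+1)}. \tag{A.3}
$$

For the Bartlett estimator, $g_j=\hat\gamma_j$. For a coefficient vector $a=(a_0,\dots,a_N)$, let $G(a)=\sum_ja_jg_j$. Let $\rho_l=\sum_{u\in\mathbb Z}\gamma_u\gamma_{u+l}$. This sequence is absolutely summable, and its Fourier series is $f^2$. In particular, $\sum_l\rho_l=\sigma^4$.

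**Lemma A.2.** *For each $d$ there is $c_d>0$ such that the following hold for $1\le N\le c_dn$.*

*(i) $|EG(a)-\sum_ja_j\gamma_j|\le C\sqrt N|a|/n$ and $n\,\mathrm{Var}\,G(a)\asymp|a|^2$.*

*(ii) If $a^1,\dots,a^d$ are linearly independent with Gram matrix $\mathcal G$, then Lemma A.1 applies to $(\sqrt nG(a^l))_{l\le d}$ with $\varepsilon=C\sqrt{N/n}$. The density of this vector is at most $C_d(\det\mathcal G)^{-1/2}$.*

*(iii) If $N/n\to0$, then uniformly in $a$ and $\tilde a$ with $a_0=\tilde a_0=0$,*

$$
n\,\mathrm{Cov}\{G(a),G(\tilde a)\}=\sum_{i,j}a_i\tilde a_j(\rho_{i-j}+\rho_{i+j})+o(|a||\tilde a|).
$$

**Proof.** Let $N\le n/4$ and write $G(a)=X'AX$ with $A$ symmetric. Let $A^0$ be the Toeplitz matrix with $a_0/n$ on the diagonal and $a_j/(2n)$ on the $j$th off-diagonals. Then $\|A^0\|_F^2\asymp|a|^2/n$ and $\|A^0\|\le C\sqrt N|a|/n$. We claim that

$$
\|A-A^0\|_F+|\mathrm{tr}\{(A-A^0)\Gamma\}|\le C\sqrt N|a|/n. \tag{A.4}
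$$

For the Bartlett estimator, $A=\Pi A^0\Pi$, and (A.4) follows from (A.2).

For the subsampling estimator, $g_0=\hat\gamma_0$. Write $jv_j=w_jU_j$, where $w_j=1/(n-j+1)$, $U_j$ is the sum of the squared block sums of length $j$, and $U_0=0$. Let $R_j$ and $\bar R_j$ be the sums of the first and last $j$ entries of $\tilde X$. The Bartlett estimator with bandwidth $j$ equals $\{U_j+\sum_{i<j}(R_i^2+\bar R_i^2)\}/(nj)$. Taking second differences yields, for $j\ge1$,

$$
\begin{aligned}
g_j-\hat\gamma_j={}&(nw_j-1)\hat\gamma_j-\frac{w_j}{2}(R_j^2-R_{j-1}^2+\bar R_j^2-\bar R_{j-1}^2)\\
&+\frac12\big\{(w_{j+1}-w_j)(U_{j+1}-U_{j-1})+(w_{j+1}-2w_j+w_{j-1})U_{j-1}\big\}.
\end{aligned}
$$

Regard the three terms as quadratic forms in $\tilde X$, with matrix entries indexed by $(s,t)$.

- The first has entries $O(j/n^2)$, supported on $|s-t|=j$.
- The second has entries $O(1/n)$, supported on $\max(s,t)=j$ or $\min(s,t)=n-j+1$. These supports have $O(j)$ elements and are disjoint for different $j$.
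- The third has entries $O(1/n^2)$, supported on $|s-t|\le j$. Indeed, an entry of $U_j$ counts the blocks containing both $s$ and $t$. It is at most $j$ and changes by at most one when $j$ increases by one.

After multiplication by $a_j$ and summation, the three Frobenius norms are at most $CN|a|n^{-3/2}$, $C\sqrt N|a|/n$ and $CN|a|n^{-3/2}$. For each $j$, the trace of each matrix against $\Gamma$ is $O(1/n)$, because $\sup_jj|\gamma_j|$ and $\sum_j|\gamma_j|$ are finite. Since $\sum_j|a_j|\le C\sqrt N|a|$, an application of (A.2) proves (A.4).

Part (i) follows from (A.1), (A.4) and $\mathrm{tr}(A^0\Gamma)=\sum_ja_j(1-j/n)\gamma_j$, provided $N/n$ is small enough. The same bounds give $\|A\|\le C\sqrt{N/n}\,\|A\|_F$. By (i), the covariance matrix in (ii) is at least $c\,\mathcal G$. Thus Lemma A.1 gives (ii).

For (iii), we may replace $A$ by $A^0$ in view of (A.4). Gaussian fourth moments then give

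$$
n\,\mathrm{Cov}=\sum_{i,j}a_i\tilde a_j\sum_u\pi_{ij}(u)(\gamma_u\gamma_{u+i-j}+\gamma_{u-j}\gamma_{u+i}),
$$

where $n\pi_{ij}(u)$ counts the pairs $1\le s\le n-i$, $1\le t\le n-j$ with $s-t=u$. We have $0\le1-\pi_{ij}(u)\le\min\{1,(|u|+N)/n\}$. Replacing $\pi_{ij}$ by 1 therefore produces a symmetric error matrix whose absolute row sums are at most

$$
C\sum_u\min\{1,(|u|+2N)/n\}|\gamma_u|\to0 .
$$

Its operator norm tends to zero, which proves (iii). ∎

Fix $\bar c>0$ smaller than $c_1,\dots,c_{2k+1}$, and set

$$
\delta=B^{-1/(4k)},\qquad h=h(B)=\frac{\delta}{B\sqrt n},\qquad \xi_b=\sqrt n\Big(\frac{S_{b-k}}b,\,g_{b-k+1},\dots,g_{b+k-1}\Big)\in\mathbb R^{2k}.
$$

By (A.3), the vector of increments $b\sqrt n(v_{i+1}-v_i)$, $b-k\le i<b+k$, is an invertible triangular linear function of $\xi_b$. This function has an invertible limit as $b\to\infty$. Since $\mathrm{sd}$ is a norm on increments, $b\sqrt n\,\mathrm{VI}_b=\|\xi_b\|_b$ for deterministic norms $\|\cdot\|_b$ converging to a norm $\|\cdot\|_*$. These norms are uniformly equivalent to $|\cdot|$, and

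$$
\{\mathrm{VI}_b\le\lambda h\}=\{\|\xi_b\|_b\le\lambda\delta b/B\}. \tag{A.5}
$$

The next lemma collects the bounds needed for individual candidates.

**Lemma A.3.** *Let $k<b\le B\le\bar cn$ and $\lambda,\varepsilon>0$. Then:*

*(i) $P(\mathrm{VI}_b\le\lambda h)\le C\lambda^{2k}B^{-1}(b/B)^{2k-1/2}$;*

*(ii) $P\big(\mathrm{VI}_b\le\lambda h,\ |v_b-\sigma^2|\le\varepsilon\sqrt{B/n}\big)\le C\varepsilon\lambda^{2k}B^{-1}$;*

*(iii) $E\max_{i\le B+k}|v_i-\sigma_i^2|\le C\sqrt{B/n}$.*

**Proof.** (i) The coefficient vectors of the components of $\xi_b/\sqrt n$ are orthogonal. Their Gram determinant is $b^{-2}\sum_{j\le b-k}j^2\ge cb$. By Lemma A.2(ii), $\xi_b$ has density at most $Cb^{-1/2}$. The set in (A.5) has volume at most $C\lambda^{2k}(b/B)^{2k}B^{-1/2}$, and (i) follows.

(ii) Append $\sqrt nv_b$ to $\xi_b$. Considering only the coordinates $0,\dots,b-k$, we see that the squared distance of the new coefficient vector from the span of the others is at least

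$$
1+\min_x\sum_{j=1}^{b-k}(2-xj)^2\ge cb .
$$

The joint density is therefore at most $C/b$. Hence the probability is at most $C\varepsilon\lambda^{2k}(b/B)^{2k}/b\le C\varepsilon\lambda^{2k}/B$.

(iii) Lemma A.2(i) gives $E|g_0-Eg_0|\le Cn^{-1/2}$ and $E|S_i-ES_i|\le Ci^{3/2}n^{-1/2}$. Summing the increments in (A.3), we obtain $E\max_{i\le B+k}|v_i-Ev_i|\le C\sqrt{B/n}$. The same lemma gives $|Ev_i-\sigma_i^2|\le Ci/n$. ∎

Summing Lemma A.3(i) yields, for $0<\eta\le1$,

$$
P\Big(\min_{k<b\le\eta B}\mathrm{VI}_b\le\lambda h\Big)\le C\lambda^{2k}\eta^{2k+1/2}. \tag{A.6}
$$

We next consider several candidates jointly. Fix $0<\eta<u<1$ and $\lambda_1,\lambda_2>0$. Put $\lambda(s)=\lambda_1$ for $s\le u$ and $\lambda(s)=\lambda_2$ for $s>u$, and let $\mathcal E_b=\{\mathrm{VI}_b\le\lambda(b/B)h\}$.

**Lemma A.4.** *Suppose the conditions of Theorem 1 hold. Fix $m\ge1$, and let $b_0=0$ and $\eta B\le b_1<\dots<b_m\le B$ be integers.*

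*(i) Let $\psi(x)=\delta$ for $1\le x<2k$ and $\psi(x)=(Bx)^{-1/2}$ for $x\ge2k$. With $C$ depending also on $m,\eta,\lambda_1,\lambda_2$,*

$$
P\Big(\bigcap_{r=1}^m\mathcal E_{b_r}\Big)\le C\prod_{r=1}^m\psi(b_r-b_{r-1}).
$$

*(ii) There is $\kappa>0$, depending only on the process and $k$, with the following property. If $b_r/B\to u_r\ne u$ and $0=u_0<u_1<\dots<u_m$, then*

$$
B^mP\Big(\bigcap_{r=1}^m\mathcal E_{b_r}\Big)\to\prod_{r=1}^m\frac{3\kappa\,\lambda(u_r)^{2k}u_r^{2k+1}}{\sqrt{2\pi(u_r^3-u_{r-1}^3)}} .
$$

**Proof.** (i) On $\mathcal E_b$ we have $|\xi_b|\le C\delta$. Hence $\sqrt n|S_i|/B\le C\delta$ for every $i$ in the window $b-k\le i<b+k$. Let $i_1<\dots<i_p$ enumerate the union of the $m$ windows, and put $i_0=0$. The variables $(S_{i_l}-S_{i_{l-1}})/B$ have coefficient vectors with disjoint supports and squared lengths at least $c(i_l-i_{l-1})$. By Lemma A.2(ii), the probability is at most

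$$
C\delta^p\prod_{l=1}^p(i_l-i_{l-1})^{-1/2}.
$$

Let $x=b_r-b_{r-1}$. If $x\ge2k$, the $r$th window adds $2k$ indices, preceded by a gap of at least $x-2k+1\ge x/(2k)$. It contributes at most $C\delta^{2k}x^{-1/2}=C(Bx)^{-1/2}$. If $x<2k$, it adds at least one index and contributes at most $\delta$.

(ii) Let $Y$ be the $2km$-dimensional vector with components

$$
Y_r=\frac{\sqrt{3n}\,S_{b_r-k}}{\sigma^2B^{3/2}},\qquad Y_{r,l}=\sqrt n\,g_{b_r+l},\qquad 1\le r\le m,\ |l|<k .
$$

The corresponding coefficient vectors have bounded length. By (1) and Lemma A.2(i),

$$
|EY|\le C\sqrt n\,B^{-1/2-\alpha}+C\sqrt{B/n}\to0 .
$$

We compute the covariances from Lemma A.2(iii). Summability of $\rho$ and dominated convergence give

$$
B^{-3}\sum_{i\le b_r-k}\ \sum_{j\le b_s-k}ij(\rho_{i-j}+\rho_{i+j})\to\frac{\sigma^4}{3}\min(u_r,u_s)^3 .
$$

Thus $\mathrm{Cov}(Y_r,Y_s)\to\min(u_r,u_s)^3$. Next, $\mathrm{Cov}(Y_r,Y_{s,l})=O(B^{-1/2})+o(1)$. Finally, $\mathrm{Cov}(Y_{r,l},Y_{s,l'})$ tends to $\rho_{l-l'}$ if $r=s$, and to zero otherwise.

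The matrix $\Omega=(\rho_{l-l'})_{|l|,|l'|<k}$ is positive definite because $f^2>0$. By Lemmas A.1 and A.2(ii), the density of $Y$ converges uniformly to a normal density whose value at the origin is

$$
\prod_{r=1}^m\frac{\varphi_\Omega(0)}{\sqrt{2\pi(u_r^3-u_{r-1}^3)}},
$$

where $\varphi_\Omega$ is the $N(0,\Omega)$ density.

The first component of $\xi_{b_r}$ equals $\sigma^2B^{3/2}Y_r/(\sqrt3\,b_r)$. By (A.5), the event $\mathcal E_{b_r}$ restricts $(Y_r,(Y_{r,l})_l)$ to a set that shrinks to the origin and has volume

$$
\frac{\sqrt3\,V}{\sigma^2B}\,\lambda(u_r)^{2k}u_r^{2k+1}\{1+o(1)\},
$$

where $V$ is the volume of the unit ball of $\|\cdot\|_*$. The claim follows with $\kappa=V\varphi_\Omega(0)/(\sqrt3\,\sigma^2)$. ∎

The last lemma concerns the sequential estimates. Put $\Delta_b(r)=v_{b+1}(r)-v_b(r)$, with $\Delta_b(0)=0$. With $p=\lfloor n/10\rfloor$, define

$$
Q_{b,l}=\Delta_b(lp)-\Delta_b((l-1)p)\quad(1\le l\le5),\qquad Z_b=(Q_{b,l}-Q_{b,5})_{l\le4}.
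$$

**Lemma A.5.** *Let $b\le n/2$ and $0\le r\le r'\le n-b$. Then:*

*(i) $|E\Delta_b(r)|\le C(b^{-1-\alpha}+n^{-1})$ and $|EZ_b|\le C/n$;*

*(ii) $\mathrm{Var}\{\Delta_b(r')-\Delta_b(r)\}\le C(r'-r)/(n^2b)$;*

*(iii) $\mathrm{Var}\{\Delta_{b'}(r)-\Delta_b(r)\}\le C(b'-b)/(nb^2)$ if $b\le b'\le\min(2b,n/2,n-r)$;*

*(iv) there is $c>0$ such that $\sqrt{nb}\,Z_b$ has density at most $C$ whenever $b\le cn$.*

**Proof.** Put

$$
\tau_b=\frac1{b(n-b+1)}=\frac1{n+1}\Big(\frac1b+\frac1{n+1-b}\Big).
$$

Then $\tau_b$ and its first and second differences are $O(n^{-1}b^{-1})$, $O(n^{-1}b^{-2})$ and $O(n^{-1}b^{-3})$, respectively.

For $s\le t$, let $\nu_b\le b$ be the number of blocks of length $b$ that start in $[1,r]$ and contain both $s$ and $t$. Then

$$
\chi_b:=\nu_{b+1}-\nu_b=1\{1\le t-b\le\min(r,s)\}.
$$

We have $\Delta_b(r)=\tilde X'H\tilde X$, where

$$
H_{st}=\tau_{b+1}\chi_b+(\tau_{b+1}-\tau_b)\nu_b . \tag{A.7}
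$$

These entries are $O(1/(nb))$ and vanish for $t-s>b$. Hence $\|H\|\le C/n$. Since centering does not increase the Frobenius norm, (A.1) reduces the variance bounds to bounds on these entries.

(i) By stationarity, $\mathrm{tr}(H\Gamma)=r(w_{b+1}\sigma_{b+1}^2-w_b\sigma_b^2)$. This is $O(b^{-1-\alpha}+n^{-1})$ by (1). It is linear in $r$, so it cancels in $Z_b$. By (A.2), centering changes the expectation by $O(1/n)$.

(ii) Formula (A.7) applies to the difference, with only the blocks starting in $(r,r']$ counted. Then $\chi_b\ne0$ for at most $(r'-r)(b+1)$ pairs, and $\sum_{s\le t}\nu_b^2\le b\sum_{s\le t}\nu_b\le(r'-r)b^3$. The squared Frobenius norm is therefore $O((r'-r)/(n^2b))$.

(iii) Both matrices vanish for $t-s>b'$. Within that band, $\chi_b\ne\chi_{b'}$ requires one of $t-s$, $t-r$ and $t$ to lie in $(b,b']$. This happens for $O(n(b'-b))$ pairs, where the entries differ by $O(1/(nb))$. At the other $O(nb)$ pairs, the entries differ by $O((b'-b)/(nb^2))$, because $0\le\nu_{b'}-\nu_b\le b'-b$. Summing squares proves (iii).

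(iv) Let $H(x)$ be the matrix of $\sum_{l\le5}x_lQ_{b,l}$ as a form in $\tilde X$. Then $\|H(x)\|\le C|x|/n$. Suppose $(l-1)p+b<s\le t\le lp$ and $j=t-s\le b$. Only $Q_{b,l}$ contributes to this entry, and

$$
|H(x)_{st}|=|x_l|\Big\{w_{b+1}\Big(1-\frac j{b+1}\Big)-w_b\Big(1-\frac jb\Big)\Big\}\ge\frac{|x_l|\,j}{nb(b+1)} .
$$

For small $b/n$, there are at least $p/2$ such pairs for each $l$ and $j$. Thus $\|H(x)\|_F^2\ge c|x|^2/(nb)$. By (A.2), the same bound holds after centering when $b/n$ is small enough. Lemma A.1 therefore applies with $\varepsilon=C\sqrt{b/n}$, and $\mathrm{Var}(\sqrt{nb}\,Z_b)\ge cI$. ∎

**Proof of Theorem 1.** The cases $u=0$ and $u=1$ are trivial. Take $\eta,u,\lambda_1,\lambda_2$ as before Lemma A.4. Let $K_n$ be the number of integers $b\in[\eta B,B]$ for which $\mathcal E_b$ occurs. Then

$$
E\binom{K_n}{m}=\sum_{\eta B\le b_1<\dots<b_m\le B}P\Big(\bigcap_{r=1}^m\mathcal E_{b_r}\Big).
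$$

For $0<\theta\le1$, we have $\sum_{1\le x\le\theta B}\psi(x)\le2k\delta+2\sqrt\theta$. By Lemma A.4(i), the terms having some gap $b_r-b_{r-1}\le\theta B$ contribute $O(\delta+\sqrt\theta)$ in total. For fixed $\theta$, the remaining terms are uniformly $O(B^{-m})$, so Lemma A.4(ii) and bounded convergence apply to them. Let $n\to\infty$, then let $\theta\to0$, and substitute $t_r=u_r^3$. This gives

$$
E\binom{K_n}{m}\to\int_{0=t_0<t_1<\dots<t_m\le1}\ \prod_{r=1}^m\frac{y(t_r)\,dt_r}{\sqrt{2\pi(t_r-t_{r-1})}}, \tag{A.8}
$$

where $y(t)=\kappa\lambda(t^{1/3})^{2k}t^{(2k-1)/3}1\{t\ge\eta^3\}$.

Kac's moment formula (see Fitzsimmons and Pitman, 1999) states that, for bounded measurable $y\ge0$, the right side of (A.8) equals $E\Lambda^m/m!$, where $\Lambda=\int_0^1y\,dL$. Because $L_1$ has the law of $|N(0,1)|$, we have $Ee^\Lambda<\infty$. The Bonferroni inequalities therefore yield

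$$
P(K_n=0)\to\sum_{m\ge0}\frac{(-1)^mE\Lambda^m}{m!}=Ee^{-\Lambda}.
$$

Let $M_1$ and $M_2$ be the minima of $(\mathrm{VI}_b/h)^{2k}$ over $k<b\le uB$ and over $uB<b\le B$, respectively. Letting $\eta\to0$ and using (A.6), we obtain, for all $x_1,x_2>0$,

$$
P(M_1>x_1,\ M_2>x_2)\to E\exp\big[-\kappa x_1I_k(u^3)-\kappa x_2\{I_k(1)-I_k(u^3)\}\big]. \tag{A.9}
$$

Hence $(M_1,M_2)$ converges weakly in $[0,\infty]^2$. Given $L$, the two limiting variables are independent and exponential, with rates $\kappa I_k(u^3)$ and $\kappa\{I_k(1)-I_k(u^3)\}$. A zero rate corresponds to the value $\infty$. The first rate is almost surely positive, so a tie has probability zero. It follows that

$$
P(\hat b\le uB)=P(M_1\le M_2)\to E\big[I_k(u^3)/I_k(1)\big].
$$

This proves the theorem. Since the limit of $M_1$ is finite, we have also shown that

$$
\min_{k<b\le B}\mathrm{VI}_b=O_p(h(B)). \tag{A.10}
$$

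For Remark 3, express the sample variance as a sum of squared pairwise differences. The ratio of the index based on $\sqrt{v_i}$ to $\mathrm{VI}_b$ then lies between $(2\max_i\sqrt{v_i})^{-1}$ and $(2\min_i\sqrt{v_i})^{-1}$, where $|i-b|\le k$. By Lemma A.3(iii), this ratio is bounded away from zero in probability, uniformly in $b\le B$. It converges in probability to $1/(2\sigma)$, uniformly in $\eta B\le b\le B$. Together with (A.6), this gives (A.9) with a different value of $\kappa$, which does not affect $F_k$. ∎

**Proof of Theorem 2.** We first extend (A.10) to $B\le\bar cn$. If it failed, there would be a subsequence and numbers $\lambda_n\to\infty$ along which $P(\min_b\mathrm{VI}_b>\lambda_nh(B))$ is bounded away from zero. Put

$$
s_n=\min(\lambda_n,B/b^*)^{1/2},\qquad B'=\lfloor B/s_n\rfloor .
$$

Then $B'/b^*\to\infty$ and $B'/n\to0$, so (A.10) holds for $B'$ along the subsequence. But $h(B')/h(B)=O(s_n^{5/4})=o(\lambda_n)$, which is a contradiction.

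By (A.6),

$$
P(\hat b\le\eta B)\le P\big(\min_b\mathrm{VI}_b>\lambda h\big)+C\lambda^{2k}\eta^{2k+1/2}.
$$

Taking $\lambda$ large and then $\eta$ small proves $\hat b\asymp_pB$. Lemma A.3(iii) and (1) now give

$$
v_{\hat b}-\sigma^2=O_p\big(\sqrt{B/n}+B^{-\alpha}\big)=O_p\big(\sqrt{B/n}\big).
$$

Finally, summing Lemma A.3(ii) over $b$ yields

$$
P\big(|v_{\hat b}-\sigma^2|\le\varepsilon\sqrt{B/n}\big)\le P\big(\min_b\mathrm{VI}_b>\lambda h\big)+C\varepsilon\lambda^{2k}.
$$

Taking $\lambda$ large and then $\varepsilon$ small completes the proof. ∎

**Proof of Theorem 3.** We use two standard facts. First, a centered Gaussian quadratic form $Y$ satisfies $EY^8\le C(EY^2)^4$. Second, if $E|Y_j-Y_i|^8\le\{K(j-i)\}^4$ for $0\le i<j\le m$, then

$$
P\Big(\max_{j\le m}|Y_j-Y_0|\ge x\Big)\le C(Km)^4x^{-8} \tag{A.11}
$$

(Billingsley, 1968, Theorem 12.2).

Since $b^*\le B\le n$, we have $B^{-1-\alpha}+n^{-1}\le2(nB)^{-1/2}$. Apply Lemma A.5(i), (ii) and (A.11) to $\Delta_b(\cdot)$ for $B-k\le b<B+k$. This gives

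$$
\mathrm{VI}^{s}_B=O_p\big((nB)^{-1/2}\big). \tag{A.12}
$$

Now let $\eta$ be small, and let $b_0\le\eta B$ be a power of two. For $b_0\le b<2b_0$, put $\zeta_b=\sqrt{nb_0}\,(Z_b-EZ_b)\in\mathbb R^4$. By Lemma A.5(iii) and (iv), $\zeta_b$ has density at most $C$, and

$$
E|\zeta_{b'}-\zeta_b|^8\le C(|b'-b|/b_0)^4 .
$$

For $0<\varepsilon\le1$, split $[b_0,2b_0)$ into at most $2\varepsilon^{-3}$ runs of consecutive integers, each of diameter at most $\varepsilon^3b_0$. At the first point of a run, $P(|\zeta_b|\le2\varepsilon)\le C\varepsilon^4$. By (A.11), the probability that $\zeta$ moves by more than $\varepsilon$ from its initial value within the run is at most $C\varepsilon^{12}/\varepsilon^8=C\varepsilon^4$. Hence

$$
P\Big(\min_{b_0\le b<2b_0}|\zeta_b|\le\varepsilon\Big)\le C\varepsilon .
$$

The same bound is trivial for $\varepsilon>1$.

Let $\lambda\ge1$. If $\mathrm{VI}^{s}_b\le\lambda(nB)^{-1/2}$, then $|Z_b|\le C\lambda(nB)^{-1/2}$, since $5p\le n-B-k+1$. By Lemma A.5(i), this implies $|\zeta_b|\le C\lambda\sqrt{b_0/B}$. Summing over the powers of two $b_0\le\eta B$, we obtain

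$$
P\Big(\min_{k<b\le\eta B}\mathrm{VI}^{s}_b\le\lambda(nB)^{-1/2}\Big)\le C\lambda\sqrt\eta .
$$

Together with (A.12), this proves $B/\hat b^{s}=O_p(1)$. ∎

**Proof of Theorem 4.** Constants may now depend on $q$. Let

$$
D_l=v_{b_{l+1}}-v_{b_l},\qquad r_n=(b^*)^{-\alpha}=\sqrt{b^*/n}.
$$

Then $c|D_l|\le\mathrm{VI}^{g}_l\le C\sum_{i=-k}^{k-1}|D_{l+i}|$. By (A.3), $D_l=G(a)$ with $a$ supported on $1\le j\le b_{l+1}$. We have $|a_j|\le2$ for all $j$, and $a_j\ge cj/b_l$ for $j\le b_l$. Hence $|a|^2\asymp b_l$. Lemma A.2 and Assumption 2 give, uniformly over the grid,

$$
ED_l=\beta(1-q^{-\alpha})b_l^{-\alpha}\{1+o(1)\}+O(b_l/n),\qquad \mathrm{Var}(D_l)\le Cb_l/n,
$$

and $P(|D_l|\le x)\le Cx\sqrt{n/b_l}$ for all $x>0$. Evaluating the index at the grid point nearest to $b^*$ shows that $\min_l\mathrm{VI}^{g}_l=O_p(r_n)$.

Fix $\lambda>0$ and $K>1$. For the large candidates, the density bound and geometric summation give

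$$
\sum_{l:\,b_l\ge Kb^*}P(\mathrm{VI}^{g}_l\le\lambda r_n)\le C\lambda\sum_{l:\,b_l\ge Kb^*}(b^*/b_l)^{1/2}\le C\lambda K^{-1/2}.
$$

For the candidates with $b_l\le b^*/K$, we have $b_l/n=o(b_l^{-\alpha})$, so $|ED_l|\ge cb_l^{-\alpha}\ge cK^\alpha r_n$. If $K$ is large relative to $\lambda$, the event $\mathrm{VI}^{g}_l\le\lambda r_n$ therefore implies $|D_l-ED_l|\ge cb_l^{-\alpha}/2$. By Chebyshev's inequality,

$$
\sum_{l:\,b_l\le b^*/K}P(\mathrm{VI}^{g}_l\le\lambda r_n)\le C\sum_{l:\,b_l\le b^*/K}\frac{b_l^{2\alpha+1}}n\le CK^{-2\alpha-1}.
$$

Taking $\lambda$ large and then $K$ large proves $\hat b^{g}\asymp_pb^*$. For fixed $K$, Lemma A.3(iii) with $B=\lceil Kb^*\rceil$ and (1) give

$$
\max_{b^*/K\le b\le Kb^*}|v_b-\sigma^2|=O_p(r_n).
$$

Since $r_n=n^{-\alpha/(2\alpha+1)}$, the bound on the estimation error follows. ∎
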